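\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\half}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}

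\title{The Rost invariant beyond the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garibaldi and Merkurjev computed the Rost invariant of a simply connected semisimple group on the torsors that come from its center. We compute it on all torsors, over every field, by explicit Galois cocycles written in terms of a maximal torus and the Killing form. For absolutely simple groups we also express eight times the invariant as a cup square of a canonical class. The main step is a cocycle formula for the degree 3 invariant attached to any central extension of a torus by $K_2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected semisimple group with center $C$ over a field $F$ of characteristic $p\ge0$. The Rost invariant
\[
r_G\colon H^1(F,G)\to H^3(F):=H^3(F,\Q/\Z(2))
\]
is constructed indirectly, from the $K$-cohomology or the motivic cohomology of a classifying space \cite{EKLV,GMS}. Its values have been worked out for particular groups and for particular families of torsors.

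One family has been treated for every $G$, namely the torsors induced from $C$. Following \cite{MPT,GQ07,GQ11}, Garibaldi and Merkurjev proved in \cite[Theorem 1.2]{GM} that
\begin{equation}\label{gm}
r_G(x)=-t_G^\circ\cup x\qquad\text{for } x\in H^1(F,C),
\end{equation}
where $t_G^\circ\in H^2(F,C^\circ)$ is the image of the Tits class under the map from $C$ to its dual given by the Killing form. See \cite[\S4]{Ces} for a recent application. The formula is empty in types $\mathsf{G}_2$, $\mathsf{F}_4$ and $\mathsf{E}_8$, and in general it reaches few torsors. The introduction of \cite{GM} asks for a formula for the Rost invariant of an arbitrary class. We give one here.

Write $G$ as the twist ${}_zG_0$ of a quasi-split group by a cocycle $z$ in $\bar G_0=G_0/C$, and put
\[
D=G_0\rtimes\bar G_0\simeq(G_0\times G_0)/C.
\]
Both $G$ and $D$ have canonical central extensions by $K_2$. The restriction of such an extension to a maximal torus $U$ with cocharacter lattice $Y$ is described by a quadratic form $q$ on $Y$, with polar form $b$, and by a central extension of $Y$ with Galois action. In coordinates, the latter is a bilinear form $J$ with $J(y,y)=q(y)$ together with functions $f_\sigma\colon Y\to F_s^\times$. All of this can be read off from the Steinberg relations (\S\ref{concrete}).

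From these data we define a map $Q_U\colon H^1(F,U)\to H^3(F)$. For perfect $F$, one represents $u\in H^1(F,U)$ by a cocycle of torsion points, lifts it to a cochain $v$ in the rational Tate module of $U$, and sets $\lambda=dv$. Then $Q_U(u)$ is the class of the $3$-cocycle
\begin{equation}\label{formula}
\begin{split}
(\sigma,\tau,\upsilon)\mapsto{}& \half b(v_\sigma,\sigma\lambda_{\tau,\upsilon})+f_\sigma(\lambda_{\tau,\upsilon})\\
&+\half J(\sigma\lambda_{\tau,\upsilon},\lambda_{\sigma,\tau\upsilon})-\half J(\lambda_{\sigma,\tau},\lambda_{\sigma\tau,\upsilon}).
\end{split}
\end{equation}
For imperfect $F$ this gives the component prime to $p$, and the $p$-primary component is the sum of Steinberg symbols \eqref{pformula}. Precise definitions are in \S\ref{tori}.

\begin{theorem}\label{main}
Let $G$ be a simply connected semisimple group over a field $F$.
\begin{enumerate}
\item If $T\subset G$ is a maximal torus and $x\in H^1(F,T)$, then $r_G(x)=-Q_T(x)$.
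\item For every $\xi\in Z^1(F,G)$, the class of $(\xi,z)$ in $H^1(F,D)$ is the image of some $u\in H^1(F,U)$, with $U$ a maximal torus of $D$. For any such $U$ and $u$,
\[
r_G(\xi)=-Q_U(u).
\]
\end{enumerate}
\end{theorem}

There is also a formula that is a single cup product, like \eqref{gm}, and needs no reduction of structure group. Let $E$ be a right $G$-torsor and $G'=\Aut_G(E)$. Choose maximal tori $T\subset G$ and $T'\subset G'$, and put $U=(T'\times T)/C$, with $C$ embedded diagonally. The difference of the normalized Killing forms of $G'$ and $G$ is integral on the cocharacters of $U$. Its polar form gives a homomorphism $\varphi$ from $U$ to the dual torus $U^\circ$.

Consider the triples $(\omega',\phi,\omega)$ of automorphisms of $G'$, $E$ and $G$ such that $\omega'$ and $\omega$ act by inversion on $T'$ and $T$, and $\phi(g'eg)=\omega'(g')\phi(e)\omega(g)$. They form a $U$-torsor $\cC$. Let $c\in H^1(F,U)$ be its class.

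\begin{theorem}\label{main2}
If $G$ is absolutely simple and simply connected over a field $F$, then for all $E$, $T$ and $T'$,
\[
8\,r_G(E)=-\varphi(c)\cup c .
\]
\end{theorem}

This determines the odd part of $r_G(E)$, including the mod $3$ and mod $5$ invariants of type $\mathsf{E}_8$. The class $c$ does not determine the $2$-primary part (Example \ref{real}), for which one needs Theorem \ref{main}.

The proof has three steps. We (1) express $r_G$ through an invariant of the quasi-split group $D$, (2) pass to a maximal torus of $D$ by a theorem of Steinberg, and (3) compute the invariant of a torus attached to an arbitrary extension by $K_2$. The first two steps already give a new proof of \eqref{gm}, with no reduction to type $\mathsf{A}$ (Corollary \ref{center}).

Several ingredients are borrowed. We rely throughout on Brylinski and Deligne \cite{BD}, whose work continues \cite{De}. The description of the $p$-primary part of $r_G$ as a connecting map for $K_2$ is due to Gille \cite{Gi00}; the new content of Theorem \ref{main} is the part prime to $p$. The group of degree $3$ invariants of a torus was determined by Blinstein and Merkurjev \cite{BM}, and Zhao \cite{Zh} classified the degree $4$ \'etale cocycles on its classifying stack by lattice data. The shape of \eqref{formula} is that of the obstruction cocycle of a crossed module, a Galois-equivariant variant of Ganter's categorical tori \cite{Gan}. The torus $(T'\times T)/C$ appears in the transfer factors of Langlands and Shelstad \cite{LS}. Section \ref{twists} is close in spirit to Gille's twisting formula \cite[Lemme 7]{Gi00} and to the quadratic structure of Shi and Zhao \cite{SZ}.

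\section{Central extensions by $K_2$}\label{ext}

Let $F_s$ be a separable closure of $F$, with Galois group $\Gamma$. We identify $H^3(F)$ with the \'etale motivic cohomology group $H^4(F,\Z(2))$. A sign is called \emph{universal} if it depends only on conventions in homological algebra, and not on the field, the group, the extension or a prime under consideration.

\subsection{The invariant of an extension}
Let $H$ be a connected reductive group over $F$. An \emph{extension} of $H$ is a central extension $\tilde H$ by the sheaf $\cK_2$ on the big Zariski site. Let $BH$ be the simplicial classifying scheme, and let $\bar H^*$ denote the classes that vanish at its base point. Extensions are classified by $\bar H^2_{\Zar}(BH,\cK_2)$ \cite[\S1]{BD}, and the natural maps
\[
\bar H^2_{\Zar}(BH,\cK_2)\leftarrow\bar H^4_{\Zar}(BH,\Z(2))\to\bar H^4_{\text{\'et}}(BH,\Z(2))
\]
are isomorphisms; see \cite[\S2.3]{Zh}, which follows \cite[\S6]{EKLV} and \cite[\S6]{Gai}.

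Thus $\tilde H$ gives a class $\theta=\theta_{\tilde H}$ in the last group, which is a cohomology group of the classifying stack. Evaluating it on torsors gives a map
\[
\theta\colon H^1(F,H)\to H^3(F).
\]
This construction is additive in $\tilde H$ and commutes with pull-back and with extension of scalars.

\subsection{Tori}\label{bdtori}
Let $U$ be a torus with cocharacter lattice $Y$, and let $U^\circ$ be the dual torus, so that $U^\circ(F_s)=\Hom(Y,F_s^\times)$. Steinberg symbols give a pairing $\{\ ,\ \}\colon U^\circ\times U\to\cK_2$.

Over $F_s$, every extension $\tilde U$ is isomorphic to $U\times\cK_2$ with the bimultiplicative cocycle
\[
\{y(a),y'(a')\}_J=J(y,y')\{a,a'\}
\]
for some bilinear form $J$ on $Y$. The quadratic form $q(y)=J(y,y)$ depends only on $\tilde U$. Its polar form $b$ defines $\varphi\colon U\to U^\circ$, and the commutator of $\tilde U$ is $\{\varphi(x),x'\}$.

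Pull back $\tilde U(F_s[t^{\pm1}])$ along $y\mapsto y(t)$, and push it out along the map $K_2(F_s[t^{\pm1}])\to F_s^\times$ that kills $K_2(F_s)$ and sends $\{a,t\}$ to $a$. The result is a $\Gamma$-equivariant central extension
\[
1\to F_s^\times\to\cE\to Y\to0
\]
with commutator $(-1)^b$. By \cite[Theorem 3.16]{BD}, the functor $\tilde U\mapsto(q,\cE)$ is an equivalence onto the category of such pairs. Conjugation by $x\in U(F_s)$ multiplies the fiber of $\cE$ over $y$ by $\varphi(x)(y)$.

\subsection{Signs}
We use the cup product $H^1(F,U^\circ)\otimes H^1(F,U)\to H^3(F)$ of \cite[\S2]{GM}. Suppose that $w$ and $x$ are cocycles of torsion points of order prime to $p$, and that $v$ lifts $x$ to the rational Tate module. We fix the universal sign of the product so that $w\cup x$ is represented by $w\cup dv$.

The extension of $U\times U^\circ$ with cocycle $((x,w),(x',w'))\mapsto\{w,x'\}$ corresponds, up to a universal sign, to the product of the two tautological classes. We fix the sign of $\theta$ so that $\theta(x,w)=w\cup x$ for this extension.

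\begin{lemma}\label{bilinear}
Let $\tilde U$ be an extension of a product of tori $U_1\times U_2$, and let $\psi\colon U_2\to U_1^\circ$ be induced by $b$. Then
\[
\theta(x_1,x_2)=\theta(x_1,0)+\theta(0,x_2)+\psi(x_2)\cup x_1 .
\]
\end{lemma}

\begin{proof}
Write sections of $\tilde U$ locally as products $\tilde x_1\tilde x_2$ of sections over the two factors. Multiplying two of them requires moving $\tilde x_2$ past $\tilde x_1'$, which contributes $\{\psi(x_2),x_1'\}$. So $\tilde U$ is the Baer sum of the extensions coming from $U_1$ and $U_2$ and the extension with this cocycle.
\end{proof}

Apply the lemma to the pull-back of an extension of $U$ along the product map $U\times U\to U$, and evaluate at $(x,-x)$. This gives
\begin{equation}\label{polar}
\theta(x)+\theta(-x)=\varphi(x)\cup x .
\end{equation}

\subsection{Simply connected groups}
Extensions of a simply connected semisimple group $G$ have no nontrivial automorphisms. They are classified by the Weyl- and Galois-invariant quadratic forms on the coroot lattice \cite[Theorem 4.7]{BD}. Let $q_G$ be the form with value $1$ on the short coroots of every simple factor, and let $\tilde G$ be the corresponding extension. Every automorphism of $G$ lifts uniquely to $\tilde G$, and so does the action of the group scheme $\bar G=G/C$ \cite[4.10]{BD}.

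The map $\theta_{\tilde G}$ is the Rost invariant, as constructed in \cite[Appendix B]{EKLV}; see also \cite{Me}. Both signs occur in the literature. We put
\[
r_G=-\theta_{\tilde G},
\]
which is the choice that yields \eqref{gm}.

\section{Rost invariant of inner twists}\label{twists}

Let $G_0$ be simply connected and semisimple, not necessarily quasi-split. Let $G={}_zG_0$ with $z\in Z^1(F,\bar G_0)$. Put $D=G_0\rtimes\bar G_0$ and
\[
\tilde D=\tilde G_0\rtimes\bar G_0 .
\]
The map $(g',g)\mapsto(g'g^{-1},\bar g)$ identifies $(G_0\times G_0)/C$ with $D$.

For a maximal torus $T\subset G_0$, put $\bar T=T/C$. The form of $\tilde D$ on the cocharacters of $T\times\bar T$ is $q_G(y)+b_G(\bar y,y)$, where $b_G$ is the polar form of $q_G$. Indeed, $\tilde D$ splits over $\bar G_0$, and the action of $T$ on $\tilde G_0$ through $\bar T$ is conjugation. In the coordinates of $G_0\times G_0$ this form is $q_G\perp-q_G$. We write $\varphi\colon\bar T\to T^\circ$ for the map given by $b_G$; it extends $\varphi\colon T\to T^\circ$.

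\begin{proposition}\label{double}
For every $\xi\in Z^1(F,G)$ we have $r_G(\xi)=-\theta_{\tilde D}(\xi,z)$.
\end{proposition}

\begin{proof}
Twisting identifies the classifying stacks of $D$ and of ${}_zD=G\rtimes\bar G$. We obtain a morphism of stacks $j\colon BG\to BD$ that sends $\xi$ to $(\xi,z)$. The value of $j^*\theta_{\tilde D}$ at the base point is $\theta_{\tilde D}(1,z)$, which is zero because $\tilde D$ splits over $\bar G_0$. Hence $j^*\theta_{\tilde D}$ is the class of an extension of $G$. Over $F_s$, the morphism $j$ is isomorphic to the one induced by $G_0\subset D$. So this extension has quadratic form $q_G$, and it is $\tilde G$.
\end{proof}

\begin{corollary}\label{twist}
If $z$ has values in $\bar T$ and $x\in H^1(F,T)$, then
\[
r_G(x)=r_{G_0}(x)-\varphi(z)\cup x .
\]
\end{corollary}

\begin{proof}
Apply Lemma \ref{bilinear} to $T\times\bar T\subset D$.
\end{proof}

We shall use the following theorem of Steinberg \cite[Theorem 11.1]{St}. For arbitrary fields, see \cite[8.6]{BS}, \cite{Gi04} and \cite{Ra}.

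\begin{theorem}\label{steinberg}
If $H$ is a quasi-split semisimple group over $F$, then every class in $H^1(F,H)$ comes from a maximal torus of $H$.
\end{theorem}

\begin{corollary}[Garibaldi--Merkurjev]\label{center}
Formula \eqref{gm} holds.
\end{corollary}

\begin{proof}
Take $G_0$ quasi-split. By Theorem \ref{steinberg} we may assume that $z$ has values in some $\bar T$. The Tits class is then $t_G=\partial z\in H^2(F,C)$. Let $x\in H^1(F,C)$. Since $C$ lies in a quasi-trivial maximal torus of $G_0$, we have $r_{G_0}(x)=0$. Thus $r_G(x)=-\varphi(z)\cup x$.

The form $b_G$ maps the sequence $1\to C\to T\to\bar T\to1$ to its dual $1\to C^\circ\to\bar T^\circ\to T^\circ\to1$. Hence $\partial\varphi(z)=t_G^\circ$. The compatibility of cup products with connecting maps gives $\varphi(z)\cup x=\partial\varphi(z)\cup x$, up to a universal sign. This sign is $+$: if $w$ and $v$ are lifts to the rational Tate modules, then $w\cup dv$ and $dw\cup v$ differ by $d(w\cup v)$.
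\end{proof}

\section{Invariants of tori}\label{tori}

Throughout this section $\tilde U$ is an extension of a torus $U$, and we keep the notation of \S\ref{bdtori}. Choose $J$ with $J(y,y)=q(y)$, and identify $\cE$ with $Y\times F_s^\times$, with the law
\[
(y,a)(y',a')=\bigl(y+y',\,aa'(-1)^{J(y,y')}\bigr).
\]
The Galois action takes the form $\sigma(y,a)=(\sigma y,\,\sigma(a)f_\sigma(y))$, where
\begin{equation}\label{fsigma}
f_\sigma(y+y')=f_\sigma(y)f_\sigma(y')(-1)^{J(\sigma y,\sigma y')-J(y,y')}.
\end{equation}
The exponent is an alternating form, so $f_\sigma(ny)=f_\sigma(y)^n$. We define the two components of $Q_U$ separately.

\subsection{The $p$-primary component}\label{ppart}
Let $p>0$. The morphism $\Z(2)\to\cK_2[-2]$ identifies the $p$-primary component of $H^3(F)$ with $H^2(F,K_2(F_s))$; see \cite{Ka} and \cite{Gi00}. By the definition of $\theta$, it carries $\theta(x)$ to the image of $x$ under the connecting map of
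\[
1\to K_2(F_s)\to\tilde U(F_s)\to U(F_s)\to1,
\]
up to a universal sign that we absorb into the identification.

Our coordinates on $\cE$ identify $\tilde U_{F_s}$ with $U\times\cK_2$, with cocycle $\{\ ,\ \}_J$. By the definition of $\cE$, we have $\sigma(y(t),0)=((\sigma y)(t),\{f_\sigma(y),t\})$. Specializing $t$ and multiplying, we find that $\sigma(x,0)=(\sigma x,\tilde f_\sigma(x))$, where for $x=\prod_i y_i(a_i)$
\[
\tilde f_\sigma(x)=\sum_i\{f_\sigma(y_i),\sigma a_i\}+\sum_{i<j}\bigl(J(\sigma y_i,\sigma y_j)-J(y_i,y_j)\bigr)\{\sigma a_i,\sigma a_j\}.
\]
So the $p$-primary component of $\theta(x)$ is the class of the $2$-cocycle
\begin{equation}\label{pformula}
(\sigma,\tau)\mapsto\{x_\sigma,\sigma x_\tau\}_J+\tilde f_\sigma(x_\tau).
\end{equation}
We take this class as the $p$-primary component of $Q_U(x)$.

\subsection{The component prime to $p$}
This component of $H^3(F)$ is unchanged when $F$ is replaced by its perfect closure. We therefore assume that $F$ is perfect for the rest of the section.

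Let $\mu\subset F_s^\times$ be the group of roots of unity. Put $R=\prod_{\ell\ne p}\Z_\ell$, $R(1)=\varprojlim\mu_n$ and $R(2)=R(1)\otimes_RR(1)$, and set
\[
A=R(2)\otimes\Q/\Z=\mu\otimes_RR(1),\qquad\Lambda=Y\otimes R(1),\qquad V=\Lambda\otimes\Q .
\]
Then $H^3(F)=H^3(\Gamma,A)$, and $V/\Lambda$ is the torsion subgroup $U_\tors$ of $U(F_s)$. The forms $b$ and $J$ extend to $V$, with values in $R(2)\otimes\Q$. All cochains below are continuous.

The group $F_s^\times/\mu$ is uniquely divisible. Hence every class in $H^1(F,U)$ is represented by a cocycle in $U_\tors$. For the same reason the cocycle in $\Hom(Y,F_s^\times/\mu)$ defined by $f$ is a coboundary, so we may and do choose coordinates in which every $f_\sigma$ has values in $\mu$.

By \eqref{fsigma}, the $f_\sigma$ then factor through $Y/NY$ for some $N$ prime to $p$. So they extend to $Y\otimes R$, and they are homogeneous of degree one. Thus we can define $f_\sigma\colon\Lambda\to A$ by
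\[
f_\sigma(y\otimes\zeta)=f_\sigma(y)\otimes\sigma\zeta .
\]

Fix a set-theoretic section $s\colon U_\tors\to V$ with $s(0)=0$. For a cocycle $x$ in $U_\tors$, put
\[
v_\sigma=s(x_\sigma),\qquad\lambda_{\sigma,\tau}=v_\sigma+\sigma v_\tau-v_{\sigma\tau}\in\Lambda .
\]
Define $Q_U(x)\in H^3(\Gamma,A)$ by \eqref{formula}. We check in \S\ref{square} that this is a cocycle. The main result of the section shows in particular that its class is independent of all choices.

\begin{theorem}\label{torus}
For every extension of a torus $U$ over any field $F$, and every $x\in H^1(F,U)$, we have $\theta(x)=Q_U(x)$.
\end{theorem}

Only the component prime to $p$ remains to be proved. We shall compare the two sides on a group that contains both the torsion points of $U$ and the points $y(t)$ used to define $\cE$.

\subsection{A divided square}\label{square}
Let $\cH$ be $\Lambda\times A$ with the group law and the Galois action
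\begin{align*}
(\lambda,a)(\lambda',a')&=(\lambda+\lambda',\,a+a'+\half J(\lambda,\lambda')),\\
\sigma(\lambda,a)&=(\sigma\lambda,\,\sigma a+f_\sigma(\lambda)).
\end{align*}
It is a $\Gamma$-equivariant central extension of $\Lambda$ by $A$ with commutator $\half b$. We write the action of $A$ on $\cH$ additively.

Let $\Pi$ be a topological group with a continuous homomorphism to $\Gamma$, and let $\lambda\in Z^2(\Pi,\Lambda)$. We use homogeneous cochains and write $\lambda_{012}$ for $\lambda(g_0,g_1,g_2)$. Lift $\lambda$ to a cochain $e$ in $\cH$, and define $k\in C^3(\Pi,A)$ by
\[
e_{123}\,e_{013}=e_{012}\,e_{023}+k_{0123}.
\]
Using this rule to rewrite $e_{234}e_{124}e_{014}$ in two ways, we get
\[
e_{012}e_{023}e_{034}+k_{1234}+k_{0134}+k_{0123}
\]
and
\[
e_{012}e_{023}e_{034}+k_{0124}+k_{0234}+\half b(\lambda_{012},\lambda_{234}).
\]
Hence $dk=\half b(\lambda\cup\lambda)$ in $C^4(\Pi,A)$, and this cochain is killed by $2$.

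It is convenient to carry a sign $\eps=\pm1$. Lift $k$ to a cochain $\tilde k$ in $R(2)\otimes\Q$, and define
\[
\cP^\eps(\lambda)=\bigl[\half b(\lambda\cup\lambda)+\eps\,d\tilde k\bigr]\in H^4(\Pi,R(2)).
\]
A change of $e$ changes $k$ by a coboundary, so this class depends neither on $e$ nor on $\tilde k$.

Write $\beta$ for the connecting maps $H^i(\Pi,R(j)\otimes\Q/\Z)\to H^{i+1}(\Pi,R(j))$. If $\lambda=dv$ with $v\in C^1(\Pi,V)$, then $Q^\eps:=\half b(v\cup\lambda)+\eps k$ is a cocycle in $A$, and
\begin{equation}\label{bock}
\beta(Q^\eps)=\cP^\eps(\lambda).
\end{equation}
For $e=(\lambda,0)$ and $\eps=1$, the cocycle $Q^\eps$ is \eqref{formula}.

\subsection{A test group}
Let $S=\Spec F[t^{\pm1}]$, and let $\Omega$ be obtained from $F_s[t^{\pm1}]$ by adjoining compatible roots of $t$ of all orders prime to $p$. The Galois group of $\Omega$ over $S$ is $\Gamma'=R(1)\rtimes\Gamma$. Let $\kappa\in Z^1(\Gamma',R(1))$ be the Kummer cocycle of $t$.

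Let $M\subset U(\Omega)$ be the group generated by $U_\tors$ and the points $y(t^r)$ with $r\in\Z_{(p)}$, where $\Z_{(0)}=\Q$. Thus $M=U_\tors\times(Y\otimes\Z_{(p)})$. Put $\Pi=M\rtimes\Gamma'$, and consider its subgroups
\[
\Pi_1=U_\tors\rtimes\Gamma,\qquad\Pi_2=Y\rtimes\Gamma'.
\]

The module $M$ is the quotient by $\Lambda$ of $V\times(Y\otimes\Z_{(p)})$, on which $g\in\Gamma'$ acts by $g(v,y)=(gv+gy\otimes\kappa_g,\,gy)$. Lift the tautological cocycle $\Pi\to M$ by means of $s\times\mathrm{id}$. From now on, $\lambda\in Z^2(\Pi,\Lambda)$ denotes the coboundary of this lift. It vanishes on $\Gamma'$. On $\Pi_1$ it is $dv$, where $v(x,\sigma)=s(x)$. On $\Pi_2$ it is $\kappa\cup\eta$, where $\eta\colon Y\rtimes\Gamma\to Y$ is the tautological cocycle.

In what follows, $m$ is an integer prime to $p$. The module $M$ is an \'etale group scheme over $S$ with a homomorphism to $U_S$, and $\Omega$ has no higher \'etale cohomology with coefficients in $\Z/m$. So pulling back $\theta$ and reducing modulo $m$ gives a class
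\[
\theta_m\in H^4(\Pi,\mu_m^{\otimes2}).
\]

The ring $H^*(U_\tors,\Z/m)$ is the symmetric algebra on $H^2=\Hom(\Lambda,\Z/m)$, with generators given by $\lambda$. Writing $Y^*=\Hom(Y,\Z)$, we have in particular $H^4(U_\tors,\mu_m^{\otimes2})=S^2(Y^*)/m$. Let $[\cE]\in H^2(Y\rtimes\Gamma,\mu)$ be the class of the subgroup $Y\times\mu$ of $\cE$, with its Galois action.

\begin{lemma}\label{Ptest}
Modulo $m$, the class $\cP^\eps(\lambda)$ restricts to $q$ on $U_\tors$ and to $\eps\,\kappa\cup\beta[\cE]$ on $\Pi_2$.
\end{lemma}

\begin{proof}
On $U_\tors$ take $e=(\lambda,0)$. Then $2k=0$, so $2\cP^\eps(\lambda)$ is the class of $b(\lambda\cup\lambda)$, which is $2q$. This proves the first claim if $p=2$. Otherwise it follows by working modulo $2m$.

For $h=(y,a)\in Y\times\mu$ and $\zeta\in R(1)$, put $h^\zeta=(y\otimes\zeta,a\otimes\zeta)\in\cH$. From the definitions,
\[
(hh')^\zeta=h^\zeta h'^\zeta,\qquad h^\zeta h^{\zeta'}=h^{\zeta+\zeta'}+\half q(y)\zeta\zeta',\qquad\sigma(h^\zeta)=(\sigma h)^{\sigma\zeta}.
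\]
Lift $\eta$ to a cochain $h$ of $Y\rtimes\Gamma$ in $Y\times\mu$. Then $h_{01}h_{12}=\gamma_{012}h_{02}$, where $\gamma$ represents $[\cE]$. On $\Pi_2$ take $e_{012}=h_{12}^{\kappa_{01}}$. We find
\begin{align*}
e_{123}e_{013}&=h_{23}^{\kappa_{12}}\,h_{12}^{\kappa_{01}}\,h_{23}^{\kappa_{01}}-\kappa_{01}\gamma_{123}\\
&=e_{012}e_{023}+\nu_{0123}-\kappa_{01}\gamma_{123},
\end{align*}
where $\nu$ is the cochain in $\half R(2)$ given by
\[
\nu_{0123}=\half\kappa_{01}\kappa_{12}\bigl(b(\eta_{12},\eta_{23})+q(\eta_{23})\bigr)=\half\kappa_{01}\kappa_{12}\bigl(q(\eta_{13})-q(\eta_{12})\bigr).
\]
Its coboundary is
\begin{align*}
(d\nu)_{01234}&=\half\kappa_{01}\kappa_{23}\bigl(q(\eta_{14})-q(\eta_{24})-q(\eta_{13})+q(\eta_{23})\bigr)\\
&=\half\kappa_{01}\kappa_{23}\,b(\eta_{12},\eta_{34})=\half b(\lambda\cup\lambda)_{01234}.
\end{align*}
Let $\tilde\gamma$ lift $\gamma$ to $R(1)\otimes\Q$. Since $2\nu$ is integral, we may take $\tilde k=-\eps\nu-\kappa\cup\tilde\gamma$. Then $\half b(\lambda\cup\lambda)+\eps\,d\tilde k=\eps\,\kappa\cup d\tilde\gamma$, as required.
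\end{proof}

\begin{lemma}\label{thetatest}
Up to universal signs, $\theta_m$ restricts to $q$ on $U_\tors$ and to $\kappa\cup\beta[\cE]$ on $\Pi_2$.
\end{lemma}

\begin{proof}
Over $F_s$ the extension has cocycle $\{\ ,\ \}_J$. So $\theta$ is, up to sign, the polynomial $q$ in the first Chern classes of characters. The Chern class of $\chi$ restricts to $\pm\chi(\lambda)$ on $U_\tors$, which gives the first claim.

For the second, regard $Y$ as an \'etale group scheme over $F$, and pull $\theta$ back along the map $BY\times S\to BU$ given by $y\mapsto y(t)$. We compute in the topology generated by Zariski coverings and finite separable extensions of $F$. It lies between the Zariski and the \'etale topologies. In it, the cohomology of $BY\times S$ is the cohomology of $Y\rtimes\Gamma$ with coefficients in $R\Gamma_{\Zar}(S_{F_s},-)$.

Multiplication by the unit $t$ identifies $F_s^\times[-2]$ with the fiber of evaluation at $t=1$,
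\[
R\Gamma_{\Zar}(S_{F_s},\Z(2))\to R\Gamma_{\Zar}(F_s,\Z(2)).
\]
The same holds, compatibly, for $\cK_2[-2]$ in place of $\Z(2)$. The pull-back of $\theta$ vanishes at $t=1$, so it equals $(t)\cup\gamma'$ for some $\gamma'\in H^2(Y\rtimes\Gamma,F_s^\times)$. Its image in $\cK_2$-cohomology is the class of the pull-back of $\tilde U(F_s[t^{\pm1}])$ to $Y$. Hence $\pm\gamma'$ is the class of $\cE$. Now pass to \'etale cohomology modulo $m$.
\end{proof}

\subsection{Proof of Theorem \ref{torus}}
Let $x$ be a cocycle in $U_\tors$. The data $Y$, $q$, $f$ and $x$ come from the perfect closure of a finitely generated subfield of $F$. By \S\ref{bdtori}, so does $\tilde U$. We may therefore assume that every finite extension of $F$ contains only finitely many roots of unity.

By Lemmas \ref{Ptest} and \ref{thetatest}, there are universal signs $\eps_0$ and $\eps$ such that
\[
\delta_m:=\theta_m-\eps_0\cP^\eps(\lambda)\in H^4(\Pi,\mu_m^{\otimes2})
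\]
vanishes on $U_\tors$ and on $\Pi_2$, and hence on $\Gamma'$.

\emph{Step 1: $\delta_m=0$.} We use the Hochschild--Serre spectral sequences of our semidirect products. (They can be formed from the bar complex of the discrete normal subgroup. Its homology modulo $m$ is finite and free over $\Z/m$ in each degree, in all cases below.)

The group $U_\tors$ has no cohomology modulo $m$ in odd degrees, and $\delta_m$ vanishes on $U_\tors$ and on $\Gamma$. So on $\Pi_1$ we have
\begin{equation}\label{am}
\delta_m=a_m\cup\lambda\qquad\text{for some }a_m\in H^2(\Gamma,Y^*\otimes\mu_m).
\end{equation}
The restrictions of $\delta_m$ and $\lambda$ to $U_\tors\rtimes\Gamma'$ are inflated from $\Pi_1$, so \eqref{am} holds on that group as well. Since $M/U_\tors$ is uniquely $m$-divisible, the inclusion $U_\tors\subset M$ induces an isomorphism on homology modulo $m$. Hence \eqref{am} holds on $\Pi$.

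Restricting to $\Pi_2=R(1)\rtimes(Y\rtimes\Gamma)$ gives $a_m\cup\kappa\cup\eta=0$. On classes inflated from $Y\rtimes\Gamma$, the residue is a left inverse of the cup product with $\kappa$. So $a_m\cup\eta=0$ in $H^3(Y\rtimes\Gamma,\mu_m)$. Therefore $a_m$ lies in the image of the differential
\[
d_2\colon H^0(\Gamma,{\textstyle\bigwedge^2}Y^*\otimes\mu_m)\to H^2(\Gamma,Y^*\otimes\mu_m).
\]

Let $m_0$ be the number of roots of unity in a finite splitting field of $U$. At level $mm_0$, the source of $d_2$ is contained in $\bigwedge^2Y^*\otimes\mu_{m_0}$, so it is killed by the reduction map $\mu_{mm_0}\to\mu_m$. Thus $a_{mm_0}$ reduces to zero modulo $m$. As $\delta_m$ is the reduction of $\delta_{mm_0}=a_{mm_0}\cup\lambda$, it is zero.

\emph{Step 2: passage to degree $3$.} Choose $n$ prime to $p$ such that $x$ has values in the $n$-torsion subgroup $U_n$, and let $m=|U_n|$. The rational cohomology of $BU_n$ is that of $F$, which vanishes in weight $2$ and degrees $\ge3$. Hence
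\[
H^4(BU_n,\Z(2))=H^3(U_n\rtimes\Gamma,A).
\]
By Step 1 and \eqref{bock}, there is a universal sign $\eps_1$ such that the element $\theta-\eps_1Q^\eps$ of this group has trivial Bockstein modulo $m$. It is therefore divisible by $m$. It also lies in the kernel of restriction to $\Gamma$, which is a direct summand killed by $m$. So it is zero. Pulling back along $\sigma\mapsto(x_\sigma,\sigma)$, we obtain
\begin{equation}\label{signs}
\theta(x)=\eps_1\bigl[\half b(v\cup\lambda)+\eps k\bigr].
\end{equation}

\emph{Step 3: the signs.} As $\eps_1$ and $\eps$ are universal, one example determines them. Let $F=\mathbb C(t_1,t_2,t_3)$ and $G_0=\SL_3$, and let $G={}_zG_0$ be the norm one group of the symbol algebra $(t_1,t_2)_3$. We may take $z$ with torsion values in some $\bar T$. Let $x\in H^1(F,T)$ be the image of $(t_3)\in H^1(F,\mu_3)$, and put $w=\varphi(z)$. By the proof of Corollary \ref{center}, $w\cup x=\pm(t_1,t_2,t_3)$, which has order $3$.

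First apply \eqref{signs} to the extension of $T\times T^\circ$ with cocycle $\{w,x'\}$. Here $J$ is invariant and $f=1$, so $2k=0$, while $b(v\cup\lambda)$ represents $2\,w\cup x$. Since $\theta(x,w)=w\cup x$, we get $\eps_1=1$.

Next compare the restrictions of $\tilde G_0$ and $\tilde G$ to $T$. By uniqueness of lifts of automorphisms, $\tilde G$ is the twist of $\tilde G_0$ by $z$. Passing from $G_0$ to $G$ thus multiplies $f_\sigma(y)$ by $w_\sigma(\sigma y)$, and so adds $w\cup\lambda$ to $k$. By Corollary \ref{twist}, it adds $w\cup x$ to $\theta(x)$. Hence $\eps=1$. Together with \S\ref{ppart}, this proves Theorem \ref{torus}. \qed

\section{Conclusion of the proofs}

\subsection{Proof of Theorem \ref{main}}
Part (1) is Theorem \ref{torus} for the restriction of $\tilde G$ to $T$. For (2), the group $D$ is semisimple and quasi-split, so $U$ and $u$ exist by Theorem \ref{steinberg}. Proposition \ref{double} and Theorem \ref{torus} give
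\[
r_G(\xi)=-\theta_{\tilde D}(\xi,z)=-\theta_{\tilde D}(u)=-Q_U(u).\qed
\]

\subsection{Proof of Theorem \ref{main2}}
We may assume that $F$ is infinite, since otherwise $H^3(F)=0$. Let $G_0$ be quasi-split, and let $E$ correspond to $\xi\in Z^1(F,G)$.

The group $D^+=G_0\rtimes\Aut(G_0)$ acts on $G_0$ by $e\mapsto g\,\omega(e)$. It is the group of all triples $(\omega',\phi,\omega)$ compatible with left and right translations on the trivial torsor $G_0$. The triples that invert the two tori of a given pair $T_0',T_0\subset G_0$ form a coset of the maximal torus $(T_0'\times T_0)/C$ of $D$. This shows that $\cC$ is a $U$-torsor. Twisting $G_0$, with its two translation actions, by $(\xi,z)\in Z^1(F,D)$ gives $E$ with the actions of $G'$ and $G$.

\begin{lemma}\label{symmetric}
Suppose that $G_0$ is not of outer type $\mathsf A_{2n}$. There is an $F$-automorphism $\omega_0$ of $G_0$ with the following property. Every regular semisimple conjugacy class defined over $F$ contains an element $g_0\in G_0(F)$ whose centralizer is inverted by $\Int(g_1)\circ\omega_0$, for some $g_1\in G_0(F)$.
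\end{lemma}

\begin{proof}
Choose a Galois-stable pinning, given by maps $\iota_\alpha\colon\SL_2\to G_0$ over $F_s$ for the simple roots $\alpha$. Let $\omega_0$ be the automorphism that acts on every $\iota_\alpha(\SL_2)$ as conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. It is defined over $F$ and inverts the torus of the pinning. It also inverts each element
\[
n_\alpha(a)=\iota_\alpha\begin{pmatrix}a&1\\-1&0\end{pmatrix}.
\]

As in the usual factorization of a Coxeter element, divide the simple roots into two sets $\Sigma_1$ and $\Sigma_2$, each consisting of pairwise orthogonal roots. By the hypothesis on the type, both sets are Galois-stable. The products
\[
g_0=g_1g_2,\qquad g_i=\prod_{\alpha\in\Sigma_i}n_\alpha(a_\alpha),
\]
form Steinberg's cross-section, which maps isomorphically onto $G_0/\!/G_0$ \cite[Theorems 1.4 and 7.9]{St}. This isomorphism is Galois-equivariant. So the given class contains such a $g_0$ with $g_1,g_2\in G_0(F)$.

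The factors of $g_i$ commute, so $\omega_0(g_i)=g_i^{-1}$. Hence $\Int(g_1)\circ\omega_0$ sends $g_0$ to $g_0^{-1}$. It therefore normalizes the maximal torus centralizing $g_0$. In view of its outer class, it acts on this torus as $-w$ for some $w$ in the Weyl group, and $w$ fixes $g_0$. Centralizers of semisimple elements of $G_0$ are connected, so $w=1$.
\end{proof}

Suppose first that the lemma applies. Choose regular elements $g\in T(F)$ and $g'\in T'(F)$. Their conjugacy classes define $F$-points of $G_0/\!/G_0$. Let $g_0,g_1$ and $g_0',g_1'$ be the corresponding elements given by the lemma, and let $T_0$ and $T_0'$ be the centralizers of $g_0$ and $g_0'$.

Some element of $D(F_s)$ conjugates $(g_0',g_0)$ to $(g',g)$, because the transporter is a torsor under a torus. Changing $(\xi,z)$ by this element gives a cocycle $u$ that fixes $(g_0',g_0)$. So $u$ has values in $(T_0'\times T_0)/C$, and twisting by $u$ identifies this torus with $U$.

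Let $\phi\in D^+(F)$ be the map $e\mapsto g_1'\,\omega_0(e)\,g_1^{-1}$. Conjugation by $\phi$ inverts $U$, and it lifts to an $F$-automorphism of $\tilde D$. Hence $\theta(-u)=\theta(u)$, and Proposition \ref{double} and \eqref{polar} give
\[
2\,r_G(E)=-\varphi(u)\cup u .
\]
The torsor $\cC$ is the twist of the coset $U\phi$ by $u$, acting by conjugation. Since $u_\sigma\phi u_\sigma^{-1}=u_\sigma^2\phi$, we have $c=2u$. The theorem follows in this case.

Now let $G$ have outer type $\mathsf A_{2n}$, and put $\delta=8r_G(E)+\varphi(c)\cup c$. Let $K/F$ be the separable quadratic extension over which $G$ has inner type. Then $\delta_K=0$, so $2\delta=0$. We may thus pass to a separable extension of odd degree, and assume that $G$ and $G'$ are special unitary groups of hermitian forms over $K$. Then $G_K=\SL_{2n+1}$, so $2r_G(E)=0$.

A maximal torus of such a group comes from an \'etale $K$-algebra $L$ with involution $\iota$, for which the hermitian form is $\operatorname{Tr}_{L/K}(a\,x\,\iota(y))$ with $\iota(a)=a$. Conjugation by $\iota$ is an $F$-automorphism of the group that inverts the torus. So $c$ has trivial image in $H^1(F,\bar T'\times\bar T)$, and it comes from $H^1(F,C)$. Hence $(2n+1)c=0$, so $(2n+1)\delta=0$, and $\delta=0$. \qed

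\section{Concrete formulas}\label{concrete}

\subsection{The functions $f_\sigma$}
Let $U$ be a maximal torus of $G$ or of $D$, and let $X$ be a nonzero root vector over $F_s$ for a root $\alpha$. The extension splits canonically over root subgroups \cite[\S11]{BD}. So the elements $w_X(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a)$ determined by $X$ have canonical lifts. The lifts of $h_X(a)=w_X(a)w_X(1)^{-1}$ satisfy the Steinberg relation
\[
h_X(a)h_X(a')=\{a,a'\}^{q(\alpha^\vee)}h_X(aa').
\]

Let $[X]\in\cE$ be the image of $h_X(t)$. It lies over $\alpha^\vee$, and $\sigma[X]=[\sigma X]$. If $h\in\cE$ lies over $y$ and $n=-\alpha(y)$, then conjugation by $y(t)^{-1}$ takes $w_X(1)$ to $w_X(t^n)$. It follows that
\begin{equation}\label{weyl}
w_X(1)\,h\,w_X(1)^{-1}=(-1)^{\binom n2q(\alpha^\vee)}\,h\,[X]^n .
\end{equation}
Together with the action of $U(F_s)$ given in \S\ref{bdtori}, this describes the action of the normalizer of $U$ on $\cE$.

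For the torus $T_0$ of a Galois-stable pinning $(X_\alpha)$ of $G_0$, the elements $[X_\alpha]$ lift a basis of the cocharacter lattice and are permuted by $\Gamma$. For $T_0\times\bar T_0\subset D$, one adjoins the cocharacter lattice of $\bar T_0$, over which the extension splits equivariantly. Every $U$ above is a twist of one of these two tori by a cocycle that normalizes it. So these rules compute $f_\sigma$ in all cases.

\subsection{Classes induced from a maximal torus}
Let $T\subset G$ be a maximal torus. The automorphisms of $G$ that invert $T$ form a $\bar T$-torsor. Choose one such automorphism $\omega$ over $F_s$, and define $c_T\in Z^1(F,\bar T)$ by ${}^\sigma\omega=c_{T,\sigma}\,\omega$.

\begin{proposition}
For every $x\in H^1(F,T)$, we have
\[
2\,r_G(x)=-\bigl(\varphi(x)+\varphi(c_T)\bigr)\cup x .
\]
\end{proposition}

\begin{proof}
The map $\omega$ is an $F$-isomorphism from $G$ to its twist by $c_T^{-1}$, and it inverts $T$. Corollary \ref{twist} therefore gives $r_G(-x)=r_G(x)+\varphi(c_T)\cup x$. Now use \eqref{polar}.
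\end{proof}

\begin{example}\label{real}
Let $F=\mathbb R$, let $G$ be compact, and let $\sigma$ be complex conjugation. Then $\sigma$ acts by $-1$ on $Y$ and trivially on $\Lambda$. We can choose simple root vectors $X$ such that $\sigma X$ is the conjugate of $X$ by $w_X(1)$. Then \eqref{weyl} gives $\sigma[X]=(-1)^{q(\alpha^\vee)}[X]^{-1}$. In coordinates with $[X]=(\alpha^\vee,1)$, this says that $f_\sigma=1$.

For the cocycle $x_\sigma=y(-1)$, trivialize $R(1)$ and take $v_\sigma=y/2$, so that $\lambda_{\sigma,\sigma}=y$. The only possibly nonzero value of \eqref{formula} is $q(y)/2$, at $(\sigma,\sigma,\sigma)$. Hence
\[
r_G(x)=q_G(y)\cdot(-1)\cup(-1)\cup(-1).
\]
For $G=\SU(2)$ this is the familiar nonzero invariant of the nontrivial torsor. On the other hand, twisting by $x$ changes the class $c$ of Theorem \ref{main2} by $2x=0$. So $c$ alone cannot determine the $2$-primary part of the Rost invariant.
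\end{example}

\end{document}
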